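\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[text={6.5in,9.25in},centering]{geometry}
\usepackage{paralist}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{hyp}{Hypothesis}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Isolas and switchbacks in planar bistable lattice systems\\ at arbitrarily weak coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an uncoupled bistable square lattice, symmetric patches form a snaking curve along which a square grows by one orbit of cells at a time. Bramburger and Sandstede proved that bounded parts of this curve persist for weak coupling outside an exceptional set of turning points. We determine the continuation through every exceptional point, for a range of coupling strengths that does not depend on the size of the patch. The snaking curve does not survive: at most of these points the corners of the patch fold before its growing edge does, and most of the curve breaks into isolas with four folds each. We identify exactly which of its patterns remain on the primary branch. This branch visits all squares in order, but between two consecutive large squares it loses asymptotically at least two ninths, and at most one half, of its cells.
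\end{abstract}


\section{Introduction}

A bistable medium can support steady states in which a bounded patch of one stable state is surrounded by the other. Such localized patterns are often organized in \emph{snaking} branches, which oscillate across a parameter interval while the patch grows, or in closed loops known as \emph{isolas}; see \cite{Review} for a survey. In one space dimension, spatial dynamics explains both kinds of branches, for partial differential equations \cite{Beck} and for lattices \cite{BS1}. Rigorous results are also available for rings of cells \cite{Tian}, for the stability of lattice patterns \cite{Ruan}, and for a lattice model of a crack \cite{Qian}. For fully localized planar patches, the computed branches are much less regular: they double back, and the patches may shrink at their corners before they grow again \cite{Lloyd,Taylor}.

A simple model with these features is
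\begin{equation}\label{e:lds}
\dot u_{n,m}=d(\Delta u)_{n,m}+f(u_{n,m},\mu),\qquad (n,m)\in\Z^2,
\end{equation}
where $(\Delta u)_{n,m}=u_{n+1,m}+u_{n-1,m}+u_{n,m+1}+u_{n,m-1}-4u_{n,m}$ and $f$ is bistable for $0<\mu<1$. Taylor and Dawes \cite{Taylor} found numerically that isolas attach to the snaking branch as $d$ increases, which produces \emph{switchbacks}. Kusdiantara and Susanto \cite{Susanto} approximated the folds for small $d$ by an equation for a single active cell.

The closest rigorous result is due to Bramburger and Sandstede \cite{BS}. For $d=0$, there is a curve $\Gamma$ of $D_4$-symmetric patterns along which each new layer of a square is filled in from the middle of its faces. Theorem~1 of \cite{BS} shows that the part $\Gamma(N_*)$ made up of the first $N_*$ layers persists for $0<d<d_*$, after a neighborhood of a set $\mathcal E$ of turning points has been removed. The constant $d_*$ depends on $N_*$, and $\mathcal E$ contains about half of all turning points, so the theorem does not say how the pieces fit together. The computations in \cite{BS} suggested that the branch follows $\Gamma$ for small $d$ and becomes irregular only when $d$ exceeds a positive threshold.

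We remove both restrictions and find that the branch is irregular for all small $d>0$. The reason is geometric. The last cell of a growing layer and the corner cell of the square beneath it both have two empty neighbors, so they fold simultaneously to leading order. However, both remaining neighbors of the corner lie on the boundary of the patch, whereas the growing layer is supported by one interior cell. The corner therefore usually gives way first. Our results, all for one interval $0<d<d_*$, are as follows:
\begin{compactitem}
\item Folds: We continue the branches through all points of $\mathcal E$. Apart from its end at $u=0$, which we do not study, $\Gamma(N_*)$ persists as a connected curve if and only if $N_*\le4$.
\item Isolas: For $N\ge5$, exactly $N-5$ of the $N$ stable patterns in the $N$th layer of $\Gamma$ lie on isolas with four folds. The other five lie on the primary branch.
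\item Switchbacks: The primary branch passes through all squares in order, and between consecutive large squares it vacates a fixed fraction of the patch.
\end{compactitem}

Several of our tools are classical. Uniform continuation from the uncoupled limit goes back to \cite{MacKay}, and the leading-order balance at a fold is that of \cite{BS,Susanto}. The preservation of nodal properties along branches and the parity argument come from global bifurcation theory \cite{Rabinowitz,Healey}, and the use of convexity to fix the direction of folds is as in \cite{CR}. The main new steps are a comparison of competing cells that avoids high-order expansions, and a bound on the Morse index of a square whose entire face is close to folding. For the latter we adapt the familiar idea of using a derivative of the solution as a positive supersolution.

We state our results in \S\ref{s:results}, prove them in \S\ref{s:proofs}, and discuss what remains open in \S\ref{s:disc}.


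\section{Main results}\label{s:results}

We work under Hypothesis~1 of \cite{BS}. The information that is given there by a figure is spelled out below.

\begin{hyp}\label{h1}
The function $f:\mathbb R^2\to\mathbb R$ is smooth and odd in $u$, and it has the following properties.
\begin{compactenum}[(i)]
\item The nonnegative zeros of $f(\cdot,\mu)$ for $0\le\mu\le1$ are $0$ and $u_\pm(\mu)$, with $u_\pm$ continuous. For $0<\mu<1$, we have $0<u_-<u_+$ and $f_u(0,\mu),f_u(u_+,\mu)<0<f_u(u_-,\mu)$.
\item At $\mu=0$, we have $u_-(0)=0$, $u_l:=u_+(0)>0$, and $f_u(u_l,0)<0$. Moreover, $f(u,\mu)=-a\mu u+bu^3+O(\mu^2u+\mu u^3+u^5)$ with $a,b>0$.
\item At $\mu=1$, we have $u_r:=u_\pm(1)>0$ and $f_u(0,1)<0$. Moreover, $f_u=0$, $f_\mu=-\alpha<0$, and $f_{uu}=-2\beta<0$ at $(u_r,1)$.
\end{compactenum}
\end{hyp}

An example is $f=-\mu u+2u^3-u^5$. We put $\gamma=\frac{2a}{3}\sqrt{a/(3b)}$.

Fix $\kappa=0$ (off-site patterns) or $\kappa=1$ (on-site patterns). A function or subset of $\Z^2$ is \emph{symmetric} if it is invariant under $(n,m)\mapsto(m,n)$ and $(n,m)\mapsto(n,1+\kappa-m)$. Each orbit of this $D_4$-action has one representative in the wedge $I=\{1\le m\le n\}$. Let $X$ be the space of symmetric functions that vanish at infinity, with the supremum norm, and set
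\[
\cF(u,\mu)=d\Delta u+f(u,\mu),\qquad
\cS=\{(u,\mu)\in X\times(0,1):\ u\ne0,\ \cF(u,\mu)=0\}.
\]
By the maximum principle, bounded solutions near a point of $\cS$ decay, so the components of $\cS$ do not change if we work with symmetric functions in $\ell^\infty(\Z^2)$ instead.

For finite symmetric sets $A\subset B$, let $[A,B]$ be the pattern that equals $u_+(\mu)$ on $A$, $u_-(\mu)$ on $B\setminus A$, and $0$ elsewhere. For small $d$, it continues uniquely to a solution at $\mu=\frac12$ (Lemma~\ref{l:ift}), and we use the same symbol for this point of $\cS$. For $0\le M\le N$, let $P_{N,M}$ be the symmetric set with
\[
P_{N,M}\cap I=\{(n,m):1\le m\le n<N\}\cup\{(N,m):1\le m\le M\}.
\]
The sets $Q_N=P_{N,N}$ with $N\ge1$ are the \emph{squares}. Let $C_N$ be the orbit of the corner $(N-1,N-1)$ of $Q_{N-1}$. The curve $\Gamma$ consists of the patterns
\[
\bar u^{N,M}=[P_{N,M},P_{N,M}],\qquad \bar v^{N,M}=[P_{N,M-1},P_{N,M}],\qquad 1\le M\le N,
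\]
and we write $\bar v^{N,N+1}:=\bar v^{N+1,1}$. Along $\Gamma$, the pattern $\bar u^{N,M}$ meets $\bar v^{N,M}$ at $\mu=1$ and $\bar v^{N,M+1}$ at $\mu=0$. The set $\mathcal E$ of \cite{BS} consists of $\bar u^{N,N}$ at $\mu=0$ for $N\ge3$ and of $\bar u^{N,M}$ at $\mu=1$ for $2\le M\le N-2$. We also need two families that are not on $\Gamma$, in which the corner cells take the value $u_-$:
\[
\tilde u^{N,M}=[P_{N,M}\setminus C_N,P_{N,M}],\qquad \tilde v^{N,M}=[P_{N,M-1}\setminus C_N,P_{N,M}].
\]

Two patterns are \emph{joined by a left fold} if they are the end points of a smooth arc that is a connected component of $\cS\cap\{\mu\le\frac12\}$, and $\cF_u$ is invertible on $X$ along this arc except at one nondegenerate fold. \emph{Right folds} are defined in the same way with $\mu\ge\frac12$. Eigenvalues refer to the linearization of (\ref{e:lds}) on all of $\ell^\infty(\Z^2)$, and $o(1)$ denotes terms that tend to zero with $d$ uniformly in $N$ and $M$.

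\begin{thm}\label{t1}
Assume Hypothesis~\ref{h1}. There is a $d_*>0$, depending only on $f$, such that the following holds for $0<d<d_*$, for $\kappa\in\{0,1\}$, and for all $1\le M\le N$.
\begin{compactitem}
\item Left folds: The patterns $\bar u^{N,M}$ and $\bar v^{N,M+1}$ are joined by a left fold at $\mu=(ku_ld/\gamma)^{2/3}(1+o(1))$, where $k=2$ for $M<N$ and $k=1$ for $M=N$.
\item Right folds: If $M=1$ or $M\ge N-2$, then $\bar u^{N,M}$ and $\bar v^{N,M}$ are joined by a right fold. If $2\le M\le N-3$, then right folds instead join $\bar u^{N,M}$ to $\tilde u^{N,M}$ and $\bar v^{N,M}$ to $\tilde v^{N,M}$. These folds occur at $\mu=1-(ku_r/\alpha+o(1))d$. Here $k=2$, except for on-site patterns with $M=1$, where $k=3$ if $N\ge2$ and $k=4$ if $N=1$.
\item Stability: The pattern $[A,B]$ has $|B\setminus A|$ unstable eigenvalues, and it is asymptotically stable if $A=B$. On each of the arcs above, eigenvalues reach the imaginary axis only near the fold. They cross transversely and in the same direction, and their number is the size of the orbit on which the two end points differ. For the left folds with $M=N\ge2$, this description of the crossing is asserted only for $d$ below a bound that depends on $N$; for all $d<d_*$, these arcs are stable on one side of the fold and unstable on the other.
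\end{compactitem}
\end{thm}

The first departure from $\Gamma$ thus occurs at $(N,M)=(5,2)$. Our second theorem describes the global consequences. The \emph{primary branch} $\cP$ is the component of $\cS$ that contains $\bar u^{1,1}$, and $\cJ_N$ denotes the arc of Theorem~\ref{t1} that joins $\bar u^{N,N}$ to $\bar v^{N+1,1}$.

\begin{thm}\label{t2}
Assume Hypothesis~\ref{h1}. There is a $d_*>0$, depending only on $f$, such that the following holds for $0<d<d_*$ and $\kappa\in\{0,1\}$.
\begin{compactitem}
\item Isolas: For $2\le M\le N-4$, the component of $\cS$ through $\bar u^{N,M}$ is a smooth closed curve with exactly four folds. It passes in turn through $\bar u^{N,M}$, $\bar v^{N,M+1}$, $\tilde v^{N,M+1}$, and $\tilde u^{N,M}$, which have $0$, $8$, $12$, and $4$ unstable eigenvalues.
\item Primary branch: We have $\bar u^{N,M}\in\cP$ if and only if $M=1$ or $M\ge N-3$, and $\bar v^{N,M}\in\cP$ if and only if $M\le2$ or $M\ge N-2$. Moreover,
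\[
\cP=\cC_1\cup\cJ_1\cup\cC_2\cup\cJ_2\cup\cC_3\cup\cdots,
\]
where $\cC_N$ contains $\bar v^{N,1}$ and $\bar u^{N,N}$ and is compact and connected for $N\ge2$. Only consecutive sets in this list meet, and they do so at the end points of the arcs $\cJ_N$.
\item Switchbacks: Let $N\ge6$. Every pattern $[A,B]\in\cC_N$ satisfies $B\subset Q_N$ and $B\supset I\cap\{n+m\le N+1\}$, and there is one for which
\[
B\cap I\subset\{n+m\le2\lceil2N/3\rceil+1\}.
\]
In particular, the minimum of $|B|/|Q_N|$ over $\cC_N$ lies between $\frac12-O(1/N)$ and $\frac79+O(1/N)$.
\end{compactitem}
\end{thm}


\section{Proofs of Theorems~\ref{t1} and~\ref{t2}}\label{s:proofs}

Positive constants $c,C$ depend only on $f$, and $g\asymp h$ means $ch\le g\le Ch$. A large constant $R\ge9$, which also depends only on $f$, is fixed in Lemma~\ref{l:orbit}; constants that depend on it are written $C_R$. We then take $d$ small. All estimates are uniform in the pattern unless stated otherwise.

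We write $y\sim x$ for neighboring cells. The neighbors $(n+1,m)$ and $(n,m+1)$ of a cell in the quadrant $n,m\ge1$ are called \emph{outward}, and its other neighbors in this quadrant are called \emph{inward}. Given a solution, set
\[
s_x=\sum_{y\sim x}u_y,\qquad V_x=\frac{f_u(u_x,\mu)}{d},\qquad L=\Delta+V=\frac1d\cF_u,\qquad G(u)=4du-f(u,\mu).
\]
Then
\begin{equation}\label{e:cell}
G(u_x)=ds_x,\qquad G'(u_x)=d(4-V_x).
\end{equation}
A cell $x$ is \emph{critical} if $|V_x|\le R$.


\subsection{Continuation for $0<\mu<1$}

Since $V_x$ tends to a negative limit at infinity, $L$ is Fredholm of index zero. Its spectrum in the closed right half-plane consists of finitely many real eigenvalues with exponentially decaying eigenfunctions, and it is the same in $\ell^\infty$ and $\ell^2$. If $|V_x|\ge9$ for all $x$, then $t\Delta+V$ is invertible for $0\le t\le1$, because $\|\Delta\|=8$. In that case the number of positive eigenvalues of $L$ is the number of cells with $V_x>0$, and on $X$ it is the number of such orbits.

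Let $K=\max u_+$. A solution with $0\le u\le K$ satisfies $|f(u_x,\mu)|\le4Kd$, so each $u_x$ is within $o(1)$ of $\{0,u_\pm(\mu)\}$. In particular, $x$ can be critical only if $(u_x,\mu)$ is within $o(1)$ of $(0,0)$ or $(u_r,1)$. The next lemma is a uniform version of \cite[Lemma~3.1]{BS}; see also \cite{MacKay}.

\begin{lem}\label{l:ift}
Fix $0<\delta<\frac12$. For small $d$, each pattern $[A,B]$ continues to a smooth family of solutions for $\mu\in[\delta,1-\delta]$, at distance $O(d)$ from it. Every point of $\cS$ with $0\le u\le K$ and $\mu\in[\delta,1-\delta]$ lies on exactly one such family. Along the family, $L$ is invertible and has $|B\setminus A|$ positive eigenvalues. The constants depend on $\delta$, but not on $A$ or $B$.
\end{lem}

\begin{proof}
The three zeros of $f$ are simple, uniformly in $\mu\in[\delta,1-\delta]$. At $d=0$, the derivative $\cF_u$ is therefore diagonal, with an inverse bounded independently of $A$ and $B$. The claims follow from the implicit function theorem and the preceding remarks.
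\end{proof}


\subsection{Monotone $D_4$-symmetric patterns}

For $(u,\mu)\in\cS$, consider the differences
\[
w^1_{n,m}=u_{n,m-1}-u_{n,m}\quad(m\ge2),\qquad w^2_{n,m}=u_{n,m}-u_{n+1,m-1}\quad(n\ge m).
\]
On its half-plane, each of them solves
\begin{equation}\label{e:w}
\Delta w+qw=0,
\end{equation}
where $q$ is the mean of $f_u/d$ between the two values that are being subtracted. Symmetry provides the boundary conditions $w^1_{n,1}=-\kappa w^1_{n,2}$ and $w^2_{n,n+1}=0$. Let $\cM$ be the set of points of $\cS$ with $w^1>0$ and $w^2>0$. We call a finite symmetric set \emph{admissible} if its indicator function satisfies $w^1,w^2\ge0$. The sets $P_{N,M}$ are admissible.

\begin{lem}\label{l:mono}
The set $\cM$ is open and closed in $\cS$ and contains every $\bar u^{N,M}$. On $\cM$, we have $0<u\le K$, and $u$ decreases strictly from each cell in the quadrant to its outward neighbors. The coefficient $q$ belonging to such a pair of cells satisfies $q<4+\kappa$.
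\end{lem}

\begin{proof}
If $w^j\ge0$ vanishes at one point of its half-plane, then (\ref{e:w}) gives $w^j\equiv0$, and decay forces $u\equiv0$. Hence $w^1,w^2\ge0$ implies $(u,\mu)\in\cM$, and $\cM$ is closed.

Next, (\ref{e:w}) and the boundary conditions show that $w^j$ cannot have a negative minimum at a point where $q<0$. For solutions near a given point of $\cM$, we have $q<0$ outside a fixed finite set and $w^j>0$ on that set, so $\cM$ is open. For $\bar u^{N,M}$, admissibility implies that $w^j$ can be negative only when the two values are close to the same stable zero of $f$, in which case $q<0$. Thus $\bar u^{N,M}\in\cM$.

Positivity of $u$ follows from $w^1>0$ and decay, and $u\le u_+(\mu)$ holds because $f\ge0$ at a maximum of $u$. The last two claims follow from $w^1>0$, equation (\ref{e:w}), and reflection in the diagonal.
\end{proof}

Choose $\delta_0>0$ with $u_+-u_->2\delta_0$ on $[0,\frac12]$ and $u_->2\delta_0$ on $[\frac12,1]$. For $(u,\mu)\in\cM$, the sets
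\[
A=\{x:u_x>u_+(\mu)-\delta_0\}\quad(\mu\le\tfrac12),\qquad B=\{x:u_x>\delta_0\}\quad(\mu\ge\tfrac12)
\]
are admissible and locally constant. They divide $\cM\cap\{\mu\le\frac12\}$ into open and closed pieces $\cL(A)$, and $\cM\cap\{\mu\ge\frac12\}$ into open and closed pieces $\cR(B)$. We have $V\le-c/d$ on $A$ in the first case and outside $B$ in the second. At $\mu=\frac12$, the two sets are the labels of the pattern $[A,B]$, and the bound $q<5$ shows that
\begin{equation}\label{e:adj}
B\setminus A\ \text{ contains no two neighboring cells of the quadrant.}
\end{equation}


\subsection{Critical cells}

Let $A\ne\emptyset$ be admissible. For $y\notin A$, let $k_y$ be the number of neighbors of $y$ in $A$, and let $k(A)=\max k_y$. Only inward neighbors can contribute, so $k_y\le2$, and $k_y\le1$ if $y=(n,1)$. If $A$ is a square, then $k(A)=1$. Otherwise, the cell on top of the outermost column of $A$ shows that $k(A)=2$.

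\begin{lem}\label{l:left}
The piece $\cL(A)$ is compact, and on it $V_y<-R$ whenever $k_y=0$. At a point of $\cL(A)$ where a cell $x$ is critical, the following holds:
\begin{compactenum}[(i)]
\item $k_x=k(A)$ and $\mu=(k(A)u_ld/\gamma)^{2/3}(1+o(1))$;
\item $s_y\le s_x+C_Rd^{2/3}$ for all $y\notin A$;
\item $u_y=u_+(\mu)+O(d)$ if $y\in A$; $u_y\asymp d^{1/3}$ if $k_y\ge1$; and $u_y=O(d^{2/3})$ and $V_y\le-cd^{-1/3}$ if $k_y=0$.
\end{compactenum}
\end{lem}

\begin{proof}
For $\mu$ below a small fixed $\mu_0$, the values of $u$ outside $A$ lie in an interval $[0,\delta_1]$ on which
\begin{equation}\label{e:convex}
f_{uu}=6bu\,(1+O(\mu+u^2))\ge0,\qquad G(u)\le C(\mu+d)u-\tfrac b2u^3.
\end{equation}
A cell with $k_y\ge1$ has $G(u_y)\ge cd$ by (\ref{e:cell}). Hence $\mu\ge cd^{2/3}$ on $\cL(A)$.

Suppose that $x$ is critical. Then $x\notin A$ and $\mu=o(1)$, and so $s_y=k_yu_l+o(1)$ for $y\notin A$. The concave function $G$ attains its maximum on $[0,\delta_1]$ at a point $p\asymp\sqrt\mu$, with $G(p)=\gamma\mu^{3/2}(1+o(1))$ and $|G'(u)|\ge c|u-p|(u+p)$. Since $|G'(u_x)|\le(R+4)d$, we obtain $|u_x-p|\le C_Rd^{2/3}$ and $G(p)-G(u_x)\le C_Rd^{5/3}$. Now $ds_y\le G(p)$ gives (ii), and (i) follows.

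By (i), a cell with $k_y=0$ is never critical. If $V_y>R$, then $y$ has an inward neighbor $y'\notin A$ with $u_{y'}>u_y$, and $f_u>Rd$ between the two values. This follows from (\ref{e:convex}) when $\mu\le\mu_0$; otherwise it holds because both values are close to $u_-(\mu)$. It contradicts $q<5$, so $V_y<-R$. Consequently, $f(u_y,\mu)\le-Rdu_y$ and $(R+4)u_y\le s_y$ at all such cells. This yields exponential decay uniformly on $\cL(A)$, and hence compactness.

It remains to prove (iii). The estimate on $A$ holds because $u_+$ is a simple zero. Outside $A$, the inequality $G(u_y)>0$ and (\ref{e:convex}) give $u_y\le Cd^{1/3}$. If $k_y\ge1$, then $cd\le G(u_y)\le C\mu u_y$. If $k_y=0$, then $u_y<p$, and concavity gives $c\mu u_y\le G(u_y)=ds_y\le Cd^{4/3}$. The bound on $V_y$ follows.
\end{proof}

Now let $B\ne\emptyset$ be admissible. For $y\in B$, let $k_y$ be the number of neighbors of $y$ outside $B$, and let $k(B)=\max k_y\ge2$. If $k(B)=2$, we define the \emph{score} of a cell with $k_y=2$ by
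\[
\sigma_y=\sum_{y'\sim y,\ y'\in B}\sqrt{2-k_{y'}}.
\]

\begin{lem}\label{l:right}
The piece $\cR(B)$ is compact. At a point of $\cR(B)$ where a cell $x$ is critical, the following holds:
\begin{compactenum}[(i)]
\item $k_x=k(B)$ and $\mu=1-(k(B)u_r/\alpha+o(1))d$.
\item If $V_x=4$, then $s_x\le s_y$ for all $y\in B$.
\item Suppose that $k(B)=2$. Then $x$ has minimal score. Let $p$ be the minimizer of $G$ near $u_r$, let $\varepsilon=\sqrt{u_rd/\beta}$, and let $j_y$ be the number of neighbors of $y$ in $B$. Then
\begin{equation}\label{e:exp}
u_y=p+\varepsilon\big(\sqrt{2-k_y}+o(1)\big)\quad(y\in B),\qquad
u_y=d\Big(\frac{j_yu_r}{|f_u(0,1)|}+o(1)\Big)\quad(y\notin B).
\end{equation}
\end{compactenum}
\end{lem}

\begin{proof}
Outside $B$, we have $f(u_y,\mu)\le-cu_y$, which gives uniform exponential decay. There is no positive decaying solution at $\mu=1$, since $f(\cdot,1)\le0$ on $[0,K]$. Thus $\cR(B)$ is compact.

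If $x$ is critical, then $x\in B$ and $\mu=1-o(1)$. For $y\in B$, we therefore have $u_y=u_r+o(1)$ and $s_y=(4-k_y)u_r+o(1)$. Near $u_r$, we have $G''=2\beta+o(1)$ and
\[
G(p)=4du_r-\alpha(1-\mu)+o(d+1-\mu).
\]
Criticality gives $|u_x-p|\le C_Rd$ and $G(u_x)-G(p)\le C_Rd^2$. Since $ds_y\ge G(p)$, we obtain $s_x\le s_y+C_Rd$ for all $y\in B$, which implies (i). If $V_x=4$, then $u_x=p$, which gives (ii).

If $k(B)=2$, then (\ref{e:cell}) yields $\beta(u_y-p)^2=(2-k_y)u_rd+o(d)$ on $B$. A cell with $k_y\le1$ has an outward neighbor in $B$, where $u$ is smaller. If $u_y<p$, concavity of $f$ would give $q\ge V_y\ge cd^{-1/2}$ for this pair, contrary to $q<5$. This proves the first part of (\ref{e:exp}), and the second part is immediate from (\ref{e:cell}). For $k_y=2$, we conclude that $s_y=2p+\varepsilon(\sigma_y+o(1))$. Scores take only finitely many values and $d=o(\varepsilon)$, so $\sigma_x$ is minimal.
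\end{proof}


\subsection{A criterion for folds}

In this section, $\mathcal A$ is a piece $\cL(A)$ or $\cR(B)$ with nonempty $A$ or $B$. Sums run over $\Z^2$.

\begin{lem}\label{l:arc}
Suppose that, at each point of $\mathcal A$ where $L$ is singular on $X$, its kernel in $X$ is spanned by one element $\phi$, and that
\[
\textstyle\big(\sum f_\mu\phi\big)\big(\sum f_{uu}\phi^3\big)
\]
is negative if $\mathcal A=\cL(A)$ and positive if $\mathcal A=\cR(B)$. Then each component of $\mathcal A$ is a smooth arc with exactly one fold, which is nondegenerate, and with two distinct end points at $\mu=\frac12$.
\end{lem}

\begin{proof}
The derivative of $\cF$ is onto at every point of $\mathcal A$. Hence $\mathcal A$ is a compact one-dimensional manifold whose boundary is $\mathcal A\cap\{\mu=\frac12\}$. The critical points of $\mu$ on it are the singular points of $L$, and there $\ddot\mu=-\sum f_{uu}\phi^3/\sum f_\mu\phi$. They are therefore all nondegenerate minima on $\cL(A)$, and all nondegenerate maxima on $\cR(B)$. This excludes closed components and leaves exactly one critical point on each arc.
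\end{proof}

\begin{lem}\label{l:orbit}
If $R$ is large enough, the following holds. Suppose that there is an orbit $O$ such that no cell outside $O$ is critical anywhere on $\mathcal A$. Then Lemma~\ref{l:arc} applies, and the labels of the two end points of each arc differ exactly on $O$. Along the arc, $|O|$ eigenvalues cross zero. They do so transversely, in the same direction, and at points where $O$ is critical.
\end{lem}

\begin{proof}
Let $x\in O$. If $L$ is singular on $\ell^\infty(\Z^2)$, then $|V_x|\le9$, so we consider points with this property. Put $\vartheta=d^{1/3}$ on $\cL(A)$ and $\vartheta=1$ on $\cR(B)$. By Lemmas~\ref{l:left} and~\ref{l:right}, we have $-f_\mu\asymp|f_{uu}|\asymp\vartheta$ on $O$, with $f_{uu}>0$ on $\cL(A)$ and $f_{uu}<0$ on $\cR(B)$. Both derivatives are $O(\vartheta)$ at all other cells, except that in the case $\mathcal A=\cL(A)$ they are only $O(1)$ on $A$.

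Any $\phi\in\ker L$ satisfies $(|V_y|-4)|\phi_y|\le\sum_{y'\sim y}|\phi_{y'}|$. Summation gives
\begin{equation}\label{e:conc}
\sum_{y\notin O}|\phi_y|\le\frac CR\max_O|\phi|,\qquad\text{and, on $\cL(A)$,}\qquad\sum_{y\in A}|\phi_y|\le Cd\max_O|\phi|.
\end{equation}
The symmetric kernel is thus at most one-dimensional. For large $R$, the terms on $O$ dominate both sums in Lemma~\ref{l:arc}, and the sign condition holds. Outside $O$, the sign of $V_y$ is constant along an arc, so the labels of its end points agree there. The end points are distinct, so by Lemma~\ref{l:ift} their labels differ on $O$.

A tangent vector to the arc satisfies $dL\dot u+f_\mu\dot\mu=0$. Where $|V_x|\le9$, the equation at $x$ gives $|\dot\mu|\le Cd\|\dot u\|/\vartheta$. The other equations then give $|\dot u_y|\le C\|\dot u\|/R$ for $y\notin O$ and, on $\cL(A)$, also $|\dot u_y|\le Cd\|\dot u\|/\vartheta$ for $y\in A$. We may therefore normalize $\dot u_x=\|\dot u\|=1$. Since $d/\vartheta=o(\vartheta)$, the quantity $d\dot V_y=f_{uu}\dot u_y+f_{u\mu}\dot\mu$ equals $f_{uu}(u_x,\mu)(1+o(1))$ on $O$ and is $O(\vartheta)$ elsewhere. By (\ref{e:conc}), the form $\sum\dot V_y\phi_y^2$ is definite on $\ker L$, with the sign of $f_{uu}(u_x,\mu)$. This is transversality.

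It also follows that $V_x$ runs monotonically through $[-9,9]$ on each maximal interval of the arc where $|V_x|\le9$. Across such an interval, the number of positive eigenvalues changes by one on $X$ and by $|O|$ on $\ell^\infty(\Z^2)$. The interval therefore contains the fold, and there is only one such interval.
\end{proof}


\subsection{Continuation through bifurcations near $\mu=0$}

We begin with sets that are not squares.

\begin{lem}\label{l:leftcells}
Let $A=P_{N,M}$ with $1\le M<N$, or let $A=P_{N,M}\setminus C_N$ with $1\le M\le N-4$. Then only the orbit of $(N,M+1)$ can be critical on $\cL(A)$.
\end{lem}

\begin{proof}
In the first case, this is the only orbit with $k_y=2$. In the second case, the only other such orbit is $C_N$. Suppose that $x=(N-1,N-1)$ is critical. Its outward neighbors have $k=0$, so $s_x=2u_+(\mu)+O(d^{2/3})$ by Lemma~\ref{l:left}(iii). The cell $y=(N,M+1)$ has the neighbor $(N,M+2)$, for which $k=1$ because $M+2\le N-2$. Hence $s_y\ge2u_+(\mu)+cd^{1/3}$, which contradicts Lemma~\ref{l:left}(ii).
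\end{proof}

For $A=Q_N$, all the face cells $x_m=(N+1,m)$ with $1\le m\le N$ have $k=1$, and for large $N$ nothing prevents many of them from being critical at once. The next lemma replaces the reduction to a single orbit.

\begin{lem}\label{l:index}
Let $N\ge2$. At a point of $\cL(Q_N)$ where some cell is critical, $L$ has at most one nonnegative eigenvalue on $X$, counted with multiplicity.
\end{lem}

\begin{proof}
We use the subscript $m$ for values at $x_m$, and we show that $\langle L\phi,\phi\rangle<0$ for all symmetric $\phi\in\ell^2\setminus\{0\}$ with
\begin{equation}\label{e:hyper}
\phi_1=-\tfrac23\phi_2.
\end{equation}
Let $\Omega=\{n,m\ge2\}$, let $\Delta_\Omega$ be the Laplacian on $\Omega$ with zero boundary values, and let $\partial=\{(n,m)\in\Omega:\min(n,m)=2\}$. Let $F$ consist of $x_2,\dots,x_N$ and their reflections in the diagonal. By Lemma~\ref{l:left}, we have $V\le-cd^{-1/3}$ outside the orbits of $x_1,\dots,x_N$.

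\emph{Step 1: a supersolution.} On $\Omega\cap I$, let $z=w^1$ and let $q$ be its coefficient in (\ref{e:w}). Extend both functions to $\Omega$ by reflection in the diagonal. Then $z>0$ and
\begin{equation}\label{e:super}
(\Delta_\Omega+q-\kappa\mathbf 1_\partial)z\le0.
\end{equation}
Away from the diagonal, this is (\ref{e:w}). At $(n,n)$, the reflection only lowers the neighboring values, because
\[
w^1_{n,n+1}-z_{n,n+1}=w^2_{n,n}>0,\qquad w^1_{n-1,n}-z_{n-1,n}=w^2_{n-1,n-1}>0\quad(n\ge3),\qquad w^1_{1,2}>0.
\]
We record two consequences of (\ref{e:super}). First,
\begin{equation}\label{e:harnack}
z_{y'}\le(5-q_y)z_y\le Cz_y/d\qquad\text{for neighbors } y,y'\in\Omega.
\end{equation}
Second, summing $2\chi_y\chi_{y'}\le(z_{y'}/z_y)\chi_y^2+(z_y/z_{y'})\chi_{y'}^2$ over all edges shows that the operator in (\ref{e:super}) is negative semidefinite on $\ell^2(\Omega)$.

Put $D=q-V$. For $(n,m)\in\Omega\cap I$, the cells $(n,m-1)$ and $(n,m)$ lie either both in $Q_N$ or both outside it, and
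\[
D_{n,m}=\frac{z_{n,m}}d\int_0^1(1-t)f_{uu}(u_{n,m}+tz_{n,m},\mu)\,\mathrm dt.
\]
From (\ref{e:convex}) and Lemma~\ref{l:left}(iii), we obtain
\begin{equation}\label{e:D}
|D|\le Cz/d\ \text{ on }\Omega\cap Q_N,\qquad D>0\ \text{ on }\Omega\setminus Q_N,\qquad D\ge cd^{-2/3}z\ \text{ on }F.
\end{equation}
The difference $V_1-q_2$ is given by the same integral as $D_2$, with weight $t$ in place of $1-t$. By (\ref{e:convex}), the ratio of the two integrals is $(1+o(1))(3u_2+2z_2)/(3u_2+z_2)\le2+o(1)$. Together with $q_2<4+\kappa$, this gives
\begin{equation}\label{e:V1}
V_1\le4+\kappa+(2+o(1))D_2.
\end{equation}

\emph{Step 2: removing the axes.} Call the cells in the orbits of the points $(n,1)$ axis cells. Their complement consists of four copies of $\Omega$. Set $\omega=1/(1+\kappa)$. The orbit of $x_1$ has $8\omega$ cells and $4(2\omega-1)$ internal edges, and eight edges connect it to the orbit of $x_2$. Every other edge that contains an axis cell has an end point $y$ that is an axis cell outside the orbit of $x_1$, so that $V_y\le-cd^{-1/3}$. On these edges, we use $2\phi_y\phi_{y'}\le\eta\phi_{y'}^2+\phi_y^2/\eta$ with $\eta=\frac1{100}$. Inserting this and (\ref{e:hyper}) into
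\[
\langle L\phi,\phi\rangle=\sum_y(V_y-4)\phi_y^2+2\sum_{\text{edges }yy'}\phi_y\phi_{y'},
\]
we find
\begin{equation}\label{e:form}
\langle L\phi,\phi\rangle\le4\big\langle(\Delta_\Omega+V+g)\phi,\phi\big\rangle_\Omega-{\sum}'\phi_y^2.
\end{equation}
Here ${\sum}'$ runs over the axis cells outside the orbit of $x_1$. The function $g$ vanishes outside $\partial$, equals $1$ on $\partial\setminus F$, and takes the value
\[
g_2=-\tfrac43+\tfrac49\big(\omega(V_1-4+2\eta)+2\omega-1\big)
\]
at $x_2$ and its reflection. By (\ref{e:V1}) and the identity $\omega\kappa+2\omega-1=\omega$,
\begin{equation}\label{e:g2}
g_2+\kappa\le\kappa-\tfrac43+\tfrac49\omega(1+2\eta)+\big(\tfrac89\omega+o(1)\big)D_2\le-\tfrac1{10}+\tfrac9{10}D_2
\end{equation}
for both values of $\kappa$. In view of (\ref{e:form}), it suffices to prove that $\Delta_\Omega+V+g$ is negative definite.

Suppose that it is not. Its essential spectrum is negative, so the top of its spectrum is an eigenvalue $\lambda\ge0$. The corresponding eigenfunction $\chi$ is positive and symmetric about the diagonal, and it satisfies
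\begin{equation}\label{e:chi}
(4+\lambda-V_y-g_y)\chi_y=\sum_{y'\sim y,\ y'\in\Omega}\chi_{y'}.
\end{equation}

\emph{Step 3: two estimates for $\chi$.} The values $V_m$ decrease with $m$, by (\ref{e:convex}) and monotonicity. Let $m_0$ be the largest $m\in[2,N]$ with $V_m\ge\lambda-10$, and put $m_0=2$ if there is none. If $m_0\ge3$, then $V_1\ge-10$ and hence $g_2\ge-C$. Equation (\ref{e:chi}) then gives $\chi_{m+1}\le C_1\chi_m$ for $2\le m<m_0$, with $C_1\ge1$ depending only on $f$. At all cells other than $x_2,\dots,x_{m_0}$ and their reflections, the bracket in (\ref{e:chi}) exceeds $14$, so $\chi$ cannot attain its maximum there. It follows that $\chi_m\le C_1^{m-2}\chi_2$ for all $2\le m\le N$.

Give the cell $(n,m)$ the weight $(2C_1^2)^{2-\min(n,m)}$. The weighted sum of $\chi^2$ over $F$ is at most $4\chi_2^2$. Outside $F$, equation (\ref{e:chi}) gives $\chi_y^2\le Cd^{2/3}\sum_{y'\sim y}\chi_{y'}^2$, and the weights of neighbors are comparable. The weighted sum over $\Omega\setminus F$ is therefore at most $Cd^{2/3}\chi_2^2$. In particular,
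\begin{equation}\label{e:est1}
\sum_{\partial\setminus F}\chi^2\le Cd^{2/3}\chi_2^2.
\end{equation}
For $y\in\Omega\cap Q_N$, we have the stronger bound $\chi_y^2\le Cd^2\sum_{y'\sim y}\chi_{y'}^2$. With (\ref{e:harnack}), this gives $z_y\chi_y^2\le Cd\sum_{y'\sim y}z_{y'}\chi_{y'}^2$. The neighbors that occur lie in $Q_N$ or in $F$. Summing over $y$ and using (\ref{e:D}), we obtain
\begin{equation}\label{e:est2}
\sum_{\Omega\cap Q_N}|D|\chi^2\le\frac Cd\sum_{\Omega\cap Q_N}z\chi^2\le C\sum_Fz\chi^2\le Cd^{2/3}\sum_FD\chi^2.
\end{equation}

\emph{Step 4: conclusion.} By Step~1 and (\ref{e:g2}),
\[
0\le\lambda\sum_\Omega\chi^2\le\sum_\Omega(g+\kappa\mathbf 1_\partial-D)\chi^2
\le-\frac15\chi_2^2-\frac1{10}\sum_FD\chi^2+2\sum_{\partial\setminus F}\chi^2+\sum_{\Omega\cap Q_N}|D|\chi^2.
\]
For small $d$, the right-hand side is negative by (\ref{e:est1}) and (\ref{e:est2}). This contradiction proves the lemma.
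\end{proof}

\begin{lem}\label{l:square}
For every $N\ge1$, the piece $\cL(Q_N)$ is a single arc, which joins $\bar u^{N,N}$ to $\bar v^{N+1,1}$ by a left fold. It is stable on one side of the fold and unstable on the other. If $N=1$, or if $d$ is small in terms of $N$, then Lemma~\ref{l:orbit} applies with $O$ the orbit of $(N+1,1)$.
\end{lem}

\begin{proof}
If $N=1$, the face is a single orbit and Lemma~\ref{l:orbit} applies. Let $N\ge2$, and suppose that $L$ is singular on $X$. By Lemma~\ref{l:index}, zero is the largest eigenvalue on $X$, so it is simple and has a positive eigenfunction $\phi$. On $Q_N$, we have $\phi_y\le Cd\sum_{y'\sim y}\phi_{y'}$. For $j=1,3$, the sum of $\phi^j$ over $Q_N$ is thus at most $Cd$ times its sum over the four faces. Outside $Q_N$, we have $f_\mu<0<f_{uu}$, and on the faces both derivatives have size at least $cd^{1/3}$. Hence $\sum f_\mu\phi<0<\sum f_{uu}\phi^3$, and Lemma~\ref{l:arc} applies.

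If $[Q_N,B]\in\cM$, then $B\setminus Q_N$ lies in the faces by Lemma~\ref{l:left}. Admissibility and (\ref{e:adj}) leave only $B=Q_N$ and $B=P_{N+1,1}$. Since $\bar u^{N,N}\in\cM$, there is exactly one arc, and it has these end points. The largest eigenvalue on the full space has a positive, and hence symmetric, eigenfunction, so it can vanish only at the fold. It is negative at one end of the arc and positive at the other.

Finally, suppose that $x_m$ is critical for some $2\le m\le N$. In the notation of the previous proof, we have $q_m\ge V_m\ge-R$ and $D_m\le5+R$, so $z_m\le C_Rd^{2/3}$ by (\ref{e:D}). Then (\ref{e:harnack}) gives $z_{m+1}\le C_Rd^{2/3}$, and consequently $q_{m+1}\ge V_{m+1}\ge V_m-Cd^{-2/3}z_{m+1}\ge-C_R$. Iterating along the face yields $u_{N+1,N}-u_{N+1,N+1}\le C_{R,N}d^{2/3}$. For fixed $N$ and small $d$, this contradicts Lemma~\ref{l:left}(iii).
\end{proof}


\subsection{Continuation through bifurcations near $\mu=1$}

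\begin{lem}\label{l:rightcells}
On $\cR(P_{N,M})$, only one orbit can be critical. It is the orbit of $(N,M)$ if $M=1$ or $M\ge N-2$, and it is $C_N$ if $2\le M\le N-3$.
\end{lem}

\begin{proof}
For on-site patterns with $M=1$, the orbit of $(N,1)$ is the only one with $k\ge3$. In all other cases, $k(P_{N,M})=2$. This value is attained in $I$ at $(N,M)$ and, if $M\le N-2$, also at $(N-1,N-1)$. When both cells occur, their scores are
\[
\sigma_{(N,M)}=\begin{cases}\sqrt2&M=1,\\1+\sqrt2&M\ge2,\end{cases}\qquad
\sigma_{(N-1,N-1)}=\begin{cases}2&M\le N-3,\\2\sqrt2&M=N-2.\end{cases}
\]
Indeed, $(N-1,M)$ has $k=0$. The cell $(N,M-1)$ has $k=2$ if $M=1$, being the mirror image of $(N,1)$, and $k=1$ otherwise. The two inward neighbors of $(N-1,N-1)$ have $k=1$ if $M\le N-3$ and $k=0$ if $M=N-2$. Since $\sqrt2<2<1+\sqrt2<2\sqrt2$, the claim follows from Lemma~\ref{l:right}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
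All $\bar u^{N,M}$ lie in $\cM$. The left folds are provided by Lemmas~\ref{l:orbit}, \ref{l:leftcells}, and~\ref{l:square}. In particular, $\bar v^{N,M}\in\cM$ for $N\ge2$. The right folds then follow from Lemmas~\ref{l:orbit} and~\ref{l:rightcells}. Some cell is critical at each fold, so its location is given by Lemma~\ref{l:left}(i) or Lemma~\ref{l:right}(i). The stability statements follow from Lemmas~\ref{l:ift}, \ref{l:orbit}, and~\ref{l:square}, and the principle of linearized stability.
\end{proof}

To follow the branch after it has left $\Gamma$, we need a rule that is valid for arbitrary admissible sets. It says that the top cell of a column can pass between $u_-$ and $u_+$ only if the next column inward is higher by just one cell.

\begin{lem}\label{l:rule}
Let $x=(n,m)\in B$ with $3\le m\le n-3$. If $V_x=4$ at some point of $\cR(B)$, then $(n-1,m+2)\notin B$.
\end{lem}

\begin{proof}
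Let $h_j$ be the number of cells $(j,l)\in B$ with $l\ge1$, and put $r_j=h_j-h_{j+1}\ge0$. Admissibility and symmetry imply
\begin{equation}\label{e:strict}
r_j\ge1\quad\text{whenever}\quad1\le h_{j+1}\le j.
\end{equation}
Both inward neighbors of $x$ lie in $B$. By Lemma~\ref{l:right}(i), we therefore have $k_x=k(B)=2$ and $h_n=m$. Assume that $(n-1,m+2)\in B$, so that $r_{n-1}\ge2$. Then $\sigma_x=1+\sqrt2$ if $r_n\ge2$, and $\sigma_x=2\sqrt2$ if $r_n=1$.

Let $n_0\le n-1$ be the largest index with $h_{n_0}\ge n_0$, and let $j\le n-1$ be the smallest index with $j\ge n_0$ and $r_j\ge2$. The cell $y=(j,h_j)$ has $k_y=2$ and $h_j\ge m+2$. We show that it is weaker than $x$.

Suppose first that $j=n_0$. If $h_j>j$, then symmetry gives $h_{j+1}=j$, and (\ref{e:strict}) gives $(j+2,j)\notin B$. This would imply $h_j=j+1$ and $r_j=1$, which is false. Hence $y=(j,j)$. Both inward neighbors of $y$ have $k=1$, so $\sigma_y=2<\sigma_x$, contrary to Lemma~\ref{l:right}(iii).

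Thus $j>n_0$, and $r_{j-1}=1$ by (\ref{e:strict}). Now $\sigma_y=1+\sqrt2$, so minimality of $\sigma_x$ forces $r_n\ge2$, and the two scores agree. We compare $s_x$ and $s_y$ at order $d$. For $e=(i,l)\in\{x,y\}$, write $e^\downarrow=(i,l-1)$ and $e^\leftarrow=(i-1,l)$. These cells have $k=1$ and $k=0$, respectively, and the cells $(i-1,l-1)$ and $(i-2,l)$ have $k=0$. By (\ref{e:exp}),
\begin{align*}
s_{e^\downarrow}&=3p+\varepsilon\Big(\sqrt2+\sqrt{2-k_{(i,l-2)}}+o(1)\Big),\\
s_{e^\leftarrow}&=4p+\varepsilon\Big(2\sqrt2+\sqrt{2-k_{(i-1,l+1)}}+o(1)\Big).
\end{align*}
Since $l\ge3$, we have $k_{(i,l-2)}\in\{0,1\}$. Moreover, $k_{(i-1,l+1)}$ equals $1$ for $e=x$ and $2$ for $e=y$. Hence
\[
s_{y^\downarrow}-s_{x^\downarrow}\le\varepsilon(\sqrt2-1+o(1)),\qquad s_{y^\leftarrow}-s_{x^\leftarrow}=-\varepsilon(1+o(1)).
\]
We have $G'=2\beta\varepsilon(1+o(1))$ between $u_{x^\downarrow}$ and $u_{y^\downarrow}$, and $G'=2\beta\varepsilon(\sqrt2+o(1))$ between $u_{x^\leftarrow}$ and $u_{y^\leftarrow}$. For either choice of $e$, the outward neighbors $(i+1,l)$ and $(i,l+1)$ have one and two neighbors in $B$, respectively. By (\ref{e:exp}), they contribute the same amount to $s_x$ and $s_y$, up to $o(d)$. Equation (\ref{e:cell}) now yields
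\[
s_y-s_x\le\frac d{2\beta}\Big(\sqrt2-1-\frac1{\sqrt2}+o(1)\Big)<0,
\]
which contradicts Lemma~\ref{l:right}(ii).
\end{proof}


\subsection{The global branches}

We now prove Theorem~\ref{t2}.

\paragraph{Isolas.}
Let $2\le M\le N-4$. By Theorem~\ref{t1}, a left fold joins $\bar u^{N,M}$ to $\bar v^{N,M+1}$. Right folds join $\bar v^{N,M+1}$ to $\tilde v^{N,M+1}$ and $\bar u^{N,M}$ to $\tilde u^{N,M}$. The patterns $\tilde u^{N,M}$ and $\tilde v^{N,M+1}$ both lie in $\cL(P_{N,M}\setminus C_N)$, and they differ exactly on the orbit of $(N,M+1)$. Lemmas~\ref{l:orbit} and~\ref{l:leftcells} show that they are joined by a left fold. The four arcs form a smooth closed curve that is open and closed in $\cS$. The eigenvalue counts follow from Lemma~\ref{l:ift}, since the orbit of $(N,M+1)$ has eight cells and $C_N$ has four.

\paragraph{Primary branch.}
Call a cell $y$ \emph{vacant} if $\mu\le\frac12$, $y\notin A$, and $V_y<0$, or if $\mu\ge\frac12$ and $y\notin B$. The two conditions agree at $\mu=\frac12$. The \emph{width} of a solution is the largest $n$ for which $(n,1)$ is not vacant. It is constant on each $\cR(B)$. It is also locally constant on $\cL(A)$ if $A$ is neither empty nor a square, because then $k(A)=2$ and the cells $(n,1)$ are never critical. Let $\cK_N$ be the set of solutions of width $N$ in these two types of pieces. Only pieces labelled by subsets of $Q_N$ contribute, so $\cK_N$ is compact.

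We have $\cJ_N=\cL(Q_N)$ by Lemma~\ref{l:square}. By (\ref{e:adj}), the only point of $\cL(\emptyset)$ with $\mu=\frac12$ is $\bar v^{1,1}$. Thus
\[
\cM=\cL(\emptyset)\cup\cK_1\cup\cJ_1\cup\cK_2\cup\cJ_2\cup\cdots.
\]
Only consecutive sets meet, and $\cK_N$ meets its two neighbors at $\bar v^{N,1}$ and $\bar u^{N,N}$. Apart from these two points, $\cK_N$ is open in $\cS$.

We claim that these two points lie in the same component of $\cK_N$. If not, then there is a compact, relatively open set $\cK\subset\cK_N$ that contains $\bar v^{N,1}$ but not $\bar u^{N,N}$. Near $\bar v^{N,1}$, the set $\cS$ is a regular graph over $\mu$, and $\cK$ contains exactly its half $\mu\ge\frac12$. The map $\cF$ is smooth and Fredholm of index one. By \cite{Smale}, such a map between separable Banach spaces is locally proper and has a dense set of regular values. We can therefore choose an open set $U\subset X\times(0,1)$ with these properties:
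\begin{compactitem}
\item $\cF$ is proper on $\overline U$, and its zero set in $\overline U$ is $\cK$;
\item $\bar v^{N,1}$ is the only zero on $\partial U$, and near this point $U$ coincides with $\{\mu>\frac12\}$.
\end{compactitem}
The preimage in $\overline U$ of a small regular value is then a compact one-dimensional manifold with exactly one boundary point. This is impossible, and the claim follows.

For $N\ge2$, let $\cC_N$ be the component of $\cK_N$ that contains both points. Any other point of $\cK_N$ lies in an open and closed subset of $\cK_N$ that is disjoint from $\cC_N$. This subset is open and closed in $\cS$, so it does not meet $\cP$. With $\cC_1=\cP\cap(\cL(\emptyset)\cup\cK_1)$, we obtain the stated decomposition of $\cP$.

Theorem~\ref{t1} connects $\bar v^{N,1}$ to $\bar u^{N,1}$ and $\bar v^{N,2}$. It also connects $\bar u^{N,N}$ to all $\bar v^{N,M}$ with $M\ge N-2$ and to all $\bar u^{N,M}$ with $M\ge N-3$. The remaining patterns of $\Gamma$ lie on the isolas found above, and hence not on the noncompact component $\cP$.

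\paragraph{Switchbacks.}
If $[A,B]\in\cC_N$, then $B$ is admissible and contains $(N,1)$ but not $(N+1,1)$. This gives $I\cap\{n+m\le N+1\}\subset B\subset Q_N$.

Call a cell $x$ \emph{raised} if $\mu\le\frac12$ and $x\in A$, or if $\mu\ge\frac12$, $x\in B$, and $V_x<4$. Again, the conditions agree at $\mu=\frac12$. This property is locally constant on $\cM$, except at points of a piece $\cR(B)$ where $x\in B$ and $V_x=4$. At such a point, we say that $x$ \emph{turns}. Since $\cC_N$ is connected, a cell that is raised at one point of $\cC_N$ and not at another must turn somewhere on $\cC_N$.

Let $N\ge6$, and put $j_*=\lfloor N/3\rfloor-1\ge1$ and
\[
y_j=(N-j,\,2j+3),\qquad0\le j\le j_*.
\]
These cells lie in $I\cap Q_N$, so they are raised at $\bar u^{N,N}$. The cell $y_0$ is not raised at $\bar v^{N,1}$, so it turns on $\cC_N$. Suppose that $y_j$ turns for some $j<j_*$. Since $2j+3\le N-j-3$, Lemma~\ref{l:rule} shows that $y_{j+1}\notin B$ at that point. Hence $y_{j+1}$ turns on $\cC_N$ as well. By induction, $\cC_N$ meets a piece $\cR(B)$ with $y_{j_*}\notin B$.

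The intersection $\cC_N\cap\cR(B)$ contains a point with $\mu=\frac12$, since it would otherwise be a proper open and closed subset of $\cC_N$. Admissibility shows that $B$ omits the diagonal cell $(n_*,n_*)$ with $n_*=N-j_*=\lceil2N/3\rceil+1$, and then also every cell of $I$ with $n+m\ge2n_*$. This is the asserted inclusion. Finally, in the quadrant $1\le n,m\le N$, the sets $\{n+m\le N+1\}$ and $\{n+m<2n_*\}$ have $\frac12N^2+O(N)$ and $\frac79N^2+O(N)$ cells, respectively. This completes the proof of Theorem~\ref{t2}. \qed


\section{Discussion}\label{s:disc}

We have shown that the exceptional set in \cite{BS} reflects an actual change of connectivity. Each new layer nucleates at a single fold in the middle of the faces, however long these are. The layer then cannot advance past its second cell without the corners giving way, and Lemma~\ref{l:rule} propagates this obstruction from column to column. Isolas and receding corners, which were observed numerically at moderate coupling \cite{Taylor}, are thus present for all small $d>0$.

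This is compatible with the cusps near $d\approx0.068$ reported in \cite{BS}. Those involve the right folds of $\bar u^{N,1}$, which are regular for small $d$. The regular diagram computed there for $d=0.001$ has a possible explanation, which we have not tested numerically. Formally, the scores $2$ and $1+\sqrt2$ correspond to values of $\mu$ that differ by $(\sqrt2-1)d\varepsilon/\alpha$. For the cubic-quintic nonlinearity at $d=0.001$, this is less than $10^{-5}$, so a continuation code could pass from one component to the next without detecting the gap.

Several questions remain open. We proved that the sets $\cC_N$ are connected, but not that they are smooth curves, and we did not determine the full sequence of patterns on them. That sequence depends on ties between corners beyond the orders considered here. For the same reason, we do not know where in $[\frac12,\frac79]$ the limiting depth of the switchbacks lies, or how the number of folds on $\cC_N$ grows with $N$. At the left folds of large squares, we control the symmetric eigenvalues uniformly in $N$, but the symmetry-breaking ones only for $d$ small in terms of $N$. We also did not study the small-amplitude end of $\cP$, the asymmetric branches, or the transcritical nonlinearities of \cite[\S3.5]{BS}. Finally, it would be interesting to carry out the same comparison of corners and growing layers on the honeycomb and triangular lattices of \cite{Susanto}.


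\end{document}
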